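\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cons}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\hGm}{\widehat{\mathbb G}_m}
\newcommand{\hN}{\widehat N_+}
\newcommand{\BB}{\mathbb B}
\newcommand{\II}{\mathbb I}
\newcommand{\VV}{\mathbb V}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\oo}{\mathcal O}
\newcommand{\lrto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CC}{CC}
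\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Universality of the determinantal central extension and the formal Riemann-Roch theorem\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the group ind-scheme of continuous automorphisms of the algebra of Laurent series. Osipov proved that over $\Q$ the formal Bott-Thurston cocycle on $G$ is cohomologous to the $12$th power of the determinantal cocycle. We compute the whole group $H^2(G_R,F)$ for every commutative ring $R$ and every commutative affine group scheme $F$ over $R$. The determinantal central extension is universal among the central extensions that split over the automorphism group of the formal disc. For $F=\Gm$ the group $H^2$ is infinite cyclic over $\Z$, with the determinantal class as a generator, and it is $\Z_p\oplus\Z_p/\Z$ over any field of characteristic $p$, including $p=2$ and $p=3$. We also classify the central extensions of $L\Gm\rtimes G$ by $\Gm$ over any ring. It follows that the formal Riemann-Roch relations hold over $\Z$, that their exponents are optimal, and that there are no other relations.
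\end{abstract}

\section{Introduction}

We determine all central extensions of the automorphism group of the formal punctured disc over an arbitrary base ring. The formal Riemann-Roch theorem then becomes the computation of one coordinate in this classification.

\subsection{The determinantal and the formal Bott-Thurston cocycles}

For a commutative ring $A$, let $G(A)$ be the group of continuous automorphisms of the $A$-algebra $A((t))$, and let $G_+(A)$ be its subgroup of continuous automorphisms of $A[[t]]$. For $g\in G(A)$ put $\tilde g=g(t)$. Osipov~\cite{O1} studied two $2$-cocycles on the group ind-scheme $G$ with values in $\Gm$:
\begin{equation}\label{DB}
D(g,h)=\det(d_g\,d_h\,d_{gh}^{-1}),\qquad \hat B(g,h)=\CC\bigl(\tilde g',\,g(\tilde h')\bigr).
\end{equation}
Here $d_g\colon A[[t]]\to A[[t]]$ is the diagonal block of $g$ for the decomposition $A((t))=t^{-1}A[t^{-1}]\oplus A[[t]]$, and $\CC$ is the Contou-Carr\`ere symbol. The cocycle $D$ defines the determinantal central extension, and $\hat B$ is the formal Bott-Thurston cocycle.

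The main theorem of that paper, \cite[Theorem~5.2]{O1}, states that
\begin{equation}\label{osip}
D^{12}=\hat B\qquad\text{in}\quad H^2(G_\Q,{\Gm}_\Q).
\end{equation}
Osipov asked whether this holds over $\Z$, and whether it holds for the cocycles themselves \cite[Remarks~5.1 and~5.2]{O1}. In~\cite{O2} he extended~\eqref{osip}, again over $\Q$, to a local Deligne-Riemann-Roch isomorphism for the group $\G=L\Gm\rtimes G$, where $L\Gm(A)=A((t))^*$. Analytic and geometric counterparts are in~\cite{O3,O4}.

The proofs in \cite{O1,O2} use that in characteristic zero a central extension is determined by its Lie algebra and by its restriction to a subgroup such as $G_+$. This is false in characteristic $p$, see Remark~\ref{charp}.

\subsection{Classification of central extensions}

Let $\hGm(A)=1+{\rm Nil}(A)$. The cocycle $D$ takes values in $\hGm$. So does a second cocycle $E$, which measures the failure of the diagonal part in the triangular decomposition of $G$ to be multiplicative. For a homomorphism $\lambda\colon\hGm\to F$ we write $D^\lambda$ for $\lambda\circ D$, and similarly for $E$.

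Our main result is Theorem~\ref{main}. \emph{For every commutative ring $R$ and every commutative affine group scheme $F$ over $R$, the map $(\lambda,\mu)\mapsto D^\lambda E^\mu$ is an isomorphism}
\begin{equation}\label{intro-main}
\Hom(\hGm,F)\ \oplus\ \frac{\Hom(\hGm,F)}{\Hom(\Gm,F)}\ \xrightarrow{\ \sim\ }\ H^2(G_R,F).
\end{equation}
\emph{The first summand consists of the extensions that split over $G_+$.} Thus every such extension is a push-out of the determinantal one along a unique homomorphism. For $F=\Gm$ we get
\[
H^2(G_R,\Gm)\simeq
\begin{cases}
\Z & \text{for } R=\Z,\\
R\oplus R/\Z & \text{for a field $R$ of characteristic } 0,\\
\Z_p\oplus\Z_p/\Z & \text{for a field $R$ of characteristic } p>0.
\end{cases}
\]

\subsection{Consequences for the formal Riemann-Roch theorem}

In Theorem~\ref{BT} we obtain an identity of cocycles $D^{12}=\hat B\cdot\delta W$ over $\Z$, with an explicit cochain $W$. This answers Osipov's first question positively and the second negatively. Since $D$ generates $H^2(G,\Gm)$, the number $12$ is the exact divisibility of the class of $\hat B$.

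In Theorem~\ref{line} we compute $H^2(\G_R,\Gm)$ for every $R$. Over $\Z$ it is free of rank $3$. It is generated by the five classes considered in \cite{O1,O2}, and two Riemann-Roch relations form a complete set of relations between them (Corollary~\ref{pres}). The second relation has exponent $2$ in place of the exponent $12$ of~\cite{O2}.

\subsection{Earlier work and the method}

In characteristic zero the answer is the expected one. Central extensions of the Lie algebra were computed by Gelfand and Fuks~\cite{GF}, and for first order differential operators in~\cite{ADKP}. The two summands of~\eqref{intro-main} correspond to the two parameters in Segal's description of central extensions of ${\rm Diff}(S^1)$ in~\cite{Se}. Over $\Z$, Borcherds~\cite[\S~5]{Bor} constructed a formal group for the Virasoro algebra, which is an existence statement. The global analogs of our results are the computations of the Picard groups of the moduli stack of curves~\cite{AC} and of the universal Jacobian~\cite{MV}.

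Our proof does not use Lie algebras. We reduce a cocycle to a power series on the product of the two unipotent parts of $G$, and we filter the ring generated by its coefficients. The associated graded ring is a quotient of a divided power algebra, and the powers of $D$ show that it is not smaller. This way of counting is modelled on Lazard's proof of his theorem on formal group laws~\cite{Laz}. Proposition~\ref{charN}, which we need for the upper bound, is a form of the known description of generators of the Landweber-Novikov algebra \cite{Lan,Koz}, see also~\cite{BS}. At the prime $2$ the direct count leaves extra candidates. We exclude them by applying the same count to the stabilizer of two points of the line.

\subsection{Organization of the paper}

Section~\ref{s2} fixes the notation. In Section~\ref{s3} we bring a central extension to a normal form. In Section~\ref{s4} we find the characters of two formal groups. The classification is proved in Section~\ref{s5}. Section~\ref{s6} treats the Bott-Thurston cocycle, and Section~\ref{s7} treats the group $\G$.

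\section{The automorphism group and two cocycles}\label{s2}

All rings are commutative. We fix a base ring $R$, and $A$ denotes any $R$-algebra. We often omit the index $R$ of a functor. By $F$ we denote a commutative affine group scheme over $R$, not necessarily flat or of finite type. A \emph{character} is a homomorphism to $\Gm$. By $\uZ(R)=\Hom(\Gm,\Gm)$ we denote the group of locally constant integer functions on $\Spec R$.

As in~\cite{O1}, for a group functor $\Gamma$ the group $H^2(\Gamma,F)$ consists of the morphisms $c\colon\Gamma\times\Gamma\to F$ with
\begin{equation}\label{coc}
c(g,h)\,c(gh,k)=c(g,hk)\,c(h,k),
\end{equation}
modulo the coboundaries $\delta\ell(g,h)=\ell(g)\ell(h)\ell(gh)^{-1}$. It classifies the central extensions of $\Gamma$ by $F$ that have a section as functors \cite[Prop.~2.2]{O1}. Central extensions are always assumed to have such a section (see Remark~\ref{sections}). A \emph{splitting} is a section that is a homomorphism.

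\subsection{Triangular decomposition}

The map $g\mapsto\tilde g$ identifies $G(A)$ with the set of Laurent series whose coefficient of $t$ is invertible and whose coefficients of $t^i$, $i\le0$, are nilpotent. We have $\widetilde{gh}=\tilde h\circ\tilde g$, see \cite[\S~2.1]{O1}. We use the subgroups given by the following series:
\[
\begin{array}{lll}
T: & qt, & q\in A^*,\\
N_+: & t(1+a_1t+a_2t^2+\ldots), & a_i\in A,\\
\hN: & t(1+a_1t+\ldots+a_kt^k), & a_i\ \text{nilpotent},\\
N_-: & t(1+b_1t^{-1}+\ldots+b_kt^{-k}), & b_i\ \text{nilpotent},\\
U_+: & t/(1-xt), & x\ \text{nilpotent},\\
U_-: & t+x, & x\ \text{nilpotent}.
\end{array}
\]
Put $B_\pm=TN_\pm$. Then $G_+=U_-B_+$. By \cite[Prop.~3.1]{O1}, every $g\in G(A)$ has a unique decomposition
\[
g=g_-\,g_0\,g_+,\qquad g_\pm\in N_\pm(A),\quad g_0\in T(A),
\]
which is functorial in $A$. We define $r_q$, $n_y$, $m_y$ by
\[
\tilde r_q=qt,\qquad \tilde n_y=t+yt^3,\qquad \tilde m_y=t+yt^{-1}.
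\]

Conjugation by $r_q$ multiplies $a_i$ by $q^i$ and $b_i$ by $q^{-i}$. We give $a_i$ and $b_i$ the \emph{weight} $i$, and write $|I|$ for the weight of a monomial $a^I$ or $b^I$. Regular functions on products of copies of $\hN$ and $N_-$ are formal series, that is, arbitrary infinite linear combinations of monomials in the coordinates. A function on $N_+\times N_-$ is determined by its restriction to $\hN\times N_-$.

Let $P(A)$ be the group of $A$-automorphisms of $A[t,t^{-1}]$ that are congruent to some $r_q$ modulo nilpotents. It is a subgroup of $G(A)$ that contains $N_-T$, so $P=N_-T\hN$. The involution $\iota\colon t\mapsto t^{-1}$ normalizes $P$. Conjugation by $\iota$ exchanges $\hN$ with $N_-$ and $U_+$ with $U_-$. The map $g\mapsto g^\dagger=\iota g^{-1}\iota$ is an anti-automorphism of $P$ that makes the same exchanges and fixes $T$ pointwise.

\subsection{The cocycles $D$ and $E$}

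\begin{defin}
A cocycle $c$ on $G$ is \emph{normalized} if $c(g,h)=1$ whenever $g\in B_-$ or $h\in B_+$.
\end{defin}

The cocycle $D$ is defined by~\eqref{DB}, see \cite[\S~3.3]{O1}. We have $d_{gh}=d_gd_h$ if $g$ preserves $t^{-1}A[t^{-1}]$ or $h$ preserves $A[[t]]$. Hence $D$ is normalized, and
\begin{equation}\label{D1}
D(g,h)=1\qquad\text{for}\quad h\in G_+.
\end{equation}
If $y^2=y'^2=0$, then $d_{n_ym_{y'}}-d_{n_y}d_{m_{y'}}$ sends $t$ to $-yy't$ and kills the other monomials. Therefore
\begin{equation}\label{D2}
D(n_y,m_{y'})\equiv1+yy'\pmod{y^2,\,y'^2}.
\end{equation}

Define $\zeta\colon G\to\Gm$ by $g_0=r_{\zeta(g)}$, and put
\[
E=\delta\zeta .
\]
This cocycle is normalized. Since $G(A)=B_+(A)$ for a reduced ring $A$, both $D$ and $E$ take values in $\hGm$. So they define normalized cocycles $D^\lambda$ and $E^\mu$ for all $\lambda,\mu\in\Hom(\hGm,F)$. We write the group $\Hom(\hGm,F)$ additively. It contains $\Hom(\Gm,F)$, because $R[q,q^{-1}]$ embeds in $R[[q-1]]$.

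\subsection{Characters of $\hGm$}

Put $\BB(R)=\Hom({\hGm}_{,R},{\Gm}_{,R})$. Let $\II\subset\Q[X]$ be the ring of integer-valued polynomials. It has the $\Z$-basis $\binom Xi$, and its multiplication table is expressed by the identity $(1+z)^X(1+z')^X=(1+z+z'+zz')^X$. Hence $\BB(R)$ is the set of ring homomorphisms $\lambda\colon\II\to R$, with
\[
(1+z)^\lambda=\sum_{i\ge0}\lambda\Bigl(\binom Xi\Bigr)z^i .
\]
We denote by $X$ also the tautological element of $\BB(\II)$. We have $\BB(\Z)=\Z$, and $\BB(R)=R$ for a $\Q$-algebra $R$. By Mahler's theorem, $\II/p\II$ is the ring of locally constant functions $\Z_p\to\mathbb F_p$. So $\BB(R)=\Z_p$ for a field $R$ of characteristic $p$.

\begin{lemma}\label{tors}
If $\lambda\in\BB(R)$ and $2\lambda=0$, then $\lambda=0$.
\end{lemma}
\begin{proof}
The homomorphism $\lambda\colon\II\to R$ kills $\binom{2X}{j}$ for all $j\ge1$. For $i\ge1$ the polynomial $\binom{XY-Y(Y-1)/2}{i}$ is integer-valued and vanishes at $Y=0$. So it equals $\sum_{j\ge1}f_j(X)\binom Yj$ with $f_j\in\II$. Substituting $Y=2X$ gives $\binom Xi=\sum_{j\ge1}f_j(X)\binom{2X}j$. Hence $\lambda$ kills $\binom Xi$.
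\end{proof}

\section{Normal form of a central extension}\label{s3}

\subsection{Splitting over the torus}

The following observation reduces statements about $F$ to statements about $\Gm$ over other rings. For a cocommutative $R$-coalgebra $C$, the module $\Hom_R(C,A)$ is a commutative ring under convolution. Put $C^\vee=\Hom_R(C,R)$. For $C=\oo(F)$, the group $F(A)$ is the subgroup of $\Hom_R(C,A)^*$ formed by the algebra homomorphisms. A linear map $f$ is an algebra homomorphism if and only if
\begin{equation}\label{gl}
p_0^*f=p_1^*f\cdot p_2^*f,\qquad j^*f=1 .
\end{equation}
Here $p_0,p_1,p_2\colon C\otimes C\to C$ are the multiplication, ${\rm id}\otimes\epsilon$ and $\epsilon\otimes{\rm id}$, where $\epsilon$ is the counit, and $j\colon R\to C$ is the unit. All four are maps of coalgebras, so their transposes are ring homomorphisms.

\begin{prop}\label{torus}
We have $H^2(T_R,F)=0$.
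\end{prop}
\begin{proof}
First let $F=\Gm$, and let $c\in R[x^{\pm1},y^{\pm1}]^*$ be a cocycle. We claim that $c=\delta\ell$ for a unique unit $\ell\in R[x^{\pm1}]^*$ that is constant modulo nilpotents. Uniqueness holds because two solutions differ by a character of $T$.

For existence we may assume that $R$ is Noetherian with connected spectrum. Let $\mathfrak n$ be its nilradical. Modulo $\mathfrak n$ we have $c=\gamma x^iy^j$, and~\eqref{coc} forces $i=j=0$. After division by a constant, $c\equiv1\pmod{\mathfrak n}$. Suppose that $c=1+c_1$ with $c_1\equiv0\pmod{\mathfrak n^k}$, $k\ge1$. Let $\ell_1(x)$ be the constant term of $c_1(x,y)$ with respect to $y$. Taking the constant term of~\eqref{coc} with respect to the third argument, we get $c\equiv\delta(1+\ell_1)\pmod{\mathfrak n^{k+1}}$. Induction on $k$ proves the claim. By uniqueness, the map $c\mapsto\ell$ is multiplicative and commutes with change of rings.

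Now let $F$ be arbitrary, and give $C^\vee$ the topology of pointwise convergence, in which it is complete. For $\varphi\in C$ with coproduct $\sum_i\varphi_i\otimes\psi_i$, consider the ideal
\[
\{\gamma\in C^\vee:\ (\gamma\gamma')(\varphi)=0\ \text{ for all }\gamma'\in C^\vee\}.
\]
Its elements vanish on $\varphi$, and it contains every $\gamma$ that vanishes on all $\varphi_i$. So the open ideals $\mathfrak a$ form a base of neighbourhoods of zero, and
\[
\Hom_R(C,R[x^{\pm1}])=\varprojlim\nolimits_{\mathfrak a}\,(C^\vee/\mathfrak a)[x^{\pm1}] .
\]
The same holds for several variables, and for the coalgebra $C\otimes C$. Thus an $F$-valued cocycle $c$ gives compatible $\Gm$-valued cocycles over the rings $C^\vee/\mathfrak a$. The first part gives an invertible $\ell\in\Hom_R(C,R[x^{\pm1}])$ with $\delta\ell=c$. Since $c\mapsto\ell$ is multiplicative and functorial, the equations~\eqref{gl} pass from $c$ to $\ell$. So $\ell$ is a morphism $T\to F$.
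\end{proof}

\subsection{Splitting over the unipotent parts}

Let $\VV_+(A)=1+tA[[t]]$ and $\VV_-(A)=1+t^{-1}{\rm Nil}(A)[t^{-1}]$, with the natural action of $T$. These groups will be needed in Section~\ref{s7}.

\begin{lemma}\label{contr}
Let $V$ be one of the groups $N_\pm$, $U_-$, $\VV_\pm$.
\begin{enumerate}
\item Every $T$-invariant morphism from $V$ or $V\times V$ to $F$ is constant.
\item Let $\widetilde V$ be a central extension of $V$ by $F$. Suppose that the action of $T$ lifts to an action by automorphisms of $\widetilde V$ that is trivial on $F$. Then $\widetilde V$ has a unique $T$-equivariant splitting.
\end{enumerate}
\end{lemma}
\begin{proof}
The torus acts on all coordinates of $V$ with nonzero weights of the same sign. This gives item~1.

It also shows that an equivariant section $s$ with $s(1)=1$ is unique, and that it is a homomorphism, since $s(g)s(h)s(gh)^{-1}$ is invariant. It remains to construct $s$. The groups $N_-$, $U_-$, $\VV_-$ are unions of the affine schemes on which all monomials of weight $>d$ vanish. By uniqueness it is enough to work over these schemes. So in every case we have to construct a section over $\Spec K$, where $K$ is a nonnegatively graded ring with $K_0=R$.

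The preimage of $\Spec K$ is $\Spec\widetilde K$, where $\widetilde K\simeq\oo(F)\otimes_RK$ as a $K$-algebra. The action of $T$ gives a $\Z$-grading of $\widetilde K$ that extends the grading of $K$. Put $J=K_{>0}$. The ring $\widetilde K/J\widetilde K=\oo(F)$ lies in degree $0$. Hence $J^k\widetilde K/J^{k+1}\widetilde K$ lies in degrees $\ge k$. Also $\bigcap_kJ^k\widetilde K=0$. Therefore $\widetilde K_0\to\oo(F)$ is an isomorphism.

So there is a unique invariant morphism $\rho\colon\Spec\widetilde K\to F$ that is the identity on $F$. More generally, after any base change an invariant morphism from $\Spec\widetilde K$ to $F$ is determined by its restriction to $F$. Thus $\rho(f\xi)=f\rho(\xi)$ for $f\in F(A)$. The map $\xi\mapsto\rho(\xi)^{-1}\xi$ is then constant on fibres and gives the required section.
\end{proof}

\begin{prop}\label{norm}
Every class in $H^2(G_R,F)$ is represented by a normalized cocycle.
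\end{prop}
\begin{proof}
Take the corresponding extension. Choose a splitting $s_0$ over $T$ by Proposition~\ref{torus}. Let $s_\pm$ be the splittings over $N_\pm$ that are equivariant for conjugation by $T$. Put
\[
s(g)=s_-(g_-)\,s_0(g_0)\,s_+(g_+).
\]
Then $s$ is a homomorphism on $B_+$ and on $B_-$. Hence $s(gh)=s(g)s(h)$ if $g\in B_-$ or $h\in B_+$.
\end{proof}

\subsection{Pairings}

Let $c$ be a normalized cocycle. By~\eqref{coc}, $c(g,h)$ does not change when $g$ is multiplied by $B_-$ on the left or $h$ by $B_+$ on the right. Also $c(gr,h)=c(g,rh)$ for $r\in T$. So $c$ is determined by its restriction to $\hN\times N_-$, and this restriction is invariant under simultaneous conjugation by $T$. Applying~\eqref{coc} once more, we see that it is a pairing in the following sense.

\begin{defin}
A \emph{pairing} is a $T$-invariant morphism $c\colon\hN\times N_-\to F$ such that
\begin{align}
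c(nn',m)&=c\bigl(n,(n'm)_-\bigr)\,c(n',m),\label{P1}\\
c(n,mm')&=c(n,m)\,c\bigl((nm)_+,m'\bigr).\label{P2}
\end{align}
\end{defin}

These identities imply $c(1,m)=c(n,1)=1$. If $c$ is a pairing, then so is $c^\dagger(n,m)=c(m^\dagger,n^\dagger)$, because $\dagger$ exchanges \eqref{P1} and~\eqref{P2}. For $F=\Gm$, invariance under $T$ means that
\begin{equation}\label{ser}
c=\sum_{|I|=|J|}\gamma_{IJ}\,a^Ib^J,\qquad\gamma_{IJ}\in R .
\end{equation}

\section{Characters of two formal groups}\label{s4}

\subsection{The group $\hN$}

The functions $u=a_1$ and $v=a_2-a_1^2$ are homomorphisms from $\hN$ to the additive formal group. We have $v=0$ on $U_+$, and $(u,v)=(0,y)$ at $n_y$. Conjugation by $\iota$ turns $u,v$ into the functions $-b_1,-b_2$ on $N_-$.

\begin{prop}\label{charN}
Over any ring, every character of $\hN$ has the form $f_1(u)f_2(v)$, where the power series $f_i$ satisfy $f_i(0)=1$ and $f_i(z+z')=f_i(z)f_i(z')$.
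\end{prop}
\begin{proof}
We must show that a character $\psi$ is trivial on the subgroup $a_1=a_2=0$. Suppose not. Write its restriction as $1+\psi_k+\ldots$, where $\psi_k\ne0$ is the lowest homogeneous component for the ordinary degree in $a_3,a_4,\ldots$. The group law is addition modulo terms of degree $\ge2$. So $\psi_k$ is additive, and therefore $\psi_k=\sum_{i\ge3}\gamma_ia_i^k$.

Let $\rho=t/(1-xt)$ and $\eta=t+yt^3$. Modulo $y^2$ we have
\[
\rho^{-1}\circ\eta\circ\rho\equiv t+y\,\frac{\rho^3}{\rho'}=t+\frac{yt^3}{1-xt},
\]
where the inverse is taken for composition. So the commutator $\kappa=\rho^{-1}\circ\eta\circ\rho\circ\eta^{-1}$ has coordinates $a_1=a_2=0$ and $a_i\equiv x^{i-2}y\pmod{y^2}$ for $i\ge3$. The coefficient of $y^k$ in the equality $\psi(\kappa)=1$ gives $\sum_i\gamma_ix^{k(i-2)}=0$. Hence all $\gamma_i$ vanish, a contradiction.
\end{proof}

\subsection{Symbols}

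Consider a series $f=\sum\gamma_\nu\xi^\nu$ with constant term $1$, whose nonconstant monomials have positive weights $|\nu|$. For a series~\eqref{ser} we take the weight of $a^Ib^J$ to be $|I|$. Let $S$ be the subring generated by the coefficients of $f$. Let $S_d$ be the additive subgroup spanned by the products $\gamma_{\nu_1}\cdots\gamma_{\nu_k}$ with $|\nu_1|+\ldots+|\nu_k|\le d$. The \emph{symbol} of $f$ is the series $\bar f=\sum\bar\gamma_\nu\xi^\nu$ over the ring $\gr S$, where $\bar\gamma_\nu$ is the class of $\gamma_\nu$ in $\gr_{|\nu|}S$. Its coefficients generate $\gr S$.

Let $\II_k=\II^{\otimes k}$ be the ring of integer-valued polynomials in $X_1,\ldots,X_k$. Given positive integers $w_j$, we filter it by the degree for which $\deg X_j=w_j$.

\begin{lemma}\label{count}
Let $\pi\colon S\to\II_k$ be a homomorphism of filtered rings. Suppose that $\gr S$ is generated by the coefficients of series
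\[
f_j(z)=1+\sum_{i\ge1}\alpha_{ji}z^i,\qquad\alpha_{ji}\in\gr_{iw_j}S,\qquad 1\le j\le k,
\]
with $f_j(z+z')=f_j(z)f_j(z')$. Suppose also that $\gr\pi$ sends $\alpha_{ji}$ to the class of $\binom{X_j}{i}$. Then $\pi$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $\alpha_{j0}=1$. We have $\alpha_{ji}\alpha_{ji'}=\binom{i+i'}{i}\alpha_{j,i+i'}$. So the products $\alpha_{1i_1}\cdots\alpha_{ki_k}$ span $\gr S$ over $\Z$. Their images form a basis of $\gr\II_k$. Hence $\gr\pi$ is an isomorphism, and so is $\pi$.
\end{proof}

\subsection{The stabilizer of two points}

Let $M(A)$ be the group, under composition, of the polynomials
\[
\phi=t+t(t-1)(h_1+h_2t+h_3t^2+\ldots)
\]
with nilpotent $h_i$. These are the automorphisms of the affine line that fix $0$ and $1$ and are trivial modulo nilpotents. The derivatives $\phi'(0)$ and $\phi'(1)$ are homomorphisms $M\to\hGm$.

\begin{prop}\label{charM}
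Every character of $M_R$ equals $\phi'(0)^\alpha\phi'(1)^\beta$ for some $\alpha,\beta\in\BB(R)$.
\end{prop}
\begin{proof}
Give $h_i$ the weight $i$. Consider more generally the polynomials $t+t(t-x)\sum h_it^{i-1}$. They are homogeneous when $t$ and $x$ have degree $-1$ and $h_i$ has degree $i$. So the $k$th coordinate of a composition is a series with integer coefficients, homogeneous of degree $k$, in $x$ and the coordinates of the two factors. For $x=0$ we obtain the composition law of $\hN$, with $h_i=a_i$. Putting $x=1$, we see that the $k$th coordinate of a product in $M$ is given by the formula for $\hN$, plus terms of weight $>k$.

Let $\psi$ be a character of $M$ over some ring. Compare the terms of weight $d$ in $\psi(\phi_1\circ\phi_2)=\psi(\phi_1)\psi(\phi_2)$. The extra terms just mentioned contribute coefficients from $S_{d-1}$ only. So the symbol $\bar\psi$ is a character of $\hN$ over $\gr S$. By Proposition~\ref{charN}, $\bar\psi=f_1(u)f_2(v)$, where
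\[
f_1(z)=\bar\psi\bigl(t/(1-zt)\bigr),\qquad f_2(z)=\bar\psi(t+zt^3).
\]
The coefficient of $z^i$ in $f_j$ has degree $ij$, and these coefficients generate $\gr S$.

Over $\II_2$, with $w_1=1$ and $w_2=2$, consider the character
\[
\psi^0=\phi'(1)^{X_1}\bigl(\phi'(0)\phi'(1)\bigr)^{X_2}.
\]
Up to terms of higher weight, $\phi'(1)=1+h_1$ and $\phi'(0)\phi'(1)=1+(h_2-h_1^2)$. So the coefficients of $\psi^0$ in weight $d$ have degree $\le d$. Their classes in $\gr_d\II_2$ form the series $\sum_{i,i'}\binom{X_1}{i}\binom{X_2}{i'}u^iv^{i'}$.

Now let $\psi$ be a character over $R$. Apply the above to the character $(\psi,\psi^0)$ over $R\times\II_2$, with its coefficient ring $S\subset R\times\II_2$. By Lemma~\ref{count}, the projection $S\to\II_2$ is an isomorphism. The composition $\II_2\simeq S\to R$ carries $\psi^0$ to $\psi$. Hence $\psi$ has the required form.
\end{proof}

\section{Classification of central extensions}\label{s5}

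\subsection{Restriction to translations}

\begin{prop}\label{transl}
Let $c$ be a pairing over $R$ with values in $\Gm$. There is a unique $\mu\in\BB(R)$ such that $c=E^\mu$ on $\hN\times U_-$. If $c=1$ on $U_+\times U_-$, then $\mu=0$.
\end{prop}
\begin{proof}
In this proof we represent $g\in U_-T\hN$ by the polynomial $\phi_g=g^{-1}(t)$, so that $\phi_{gh}=\phi_g\circ\phi_h$. Let $\theta_x\in U_-$ correspond to $t+x$. Elements of $T\hN$ correspond to polynomials $\phi$ with $\phi(0)=0$. For them
\[
\phi\circ(t+x)=(t+\phi(x))\circ\phi^{[x]},\qquad\text{where}\quad\phi^{[x]}(t)=\phi(x+t)-\phi(x).
\]
Since $\phi_{r_q}=t/q$, this gives
\begin{equation}\label{Eform}
E(n,\theta_x)=\phi_n'(x)\qquad\text{for}\quad n\in\hN .
\end{equation}

For $g=rn$ with $r\in T$, $n\in\hN$, put $\sigma(\phi_g,x)=c(n,\theta_x)$. Invariance under $T$ and the identities \eqref{P1}, \eqref{P2} become
\begin{gather}
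\sigma(q\phi,x)=\sigma(\phi,x),\qquad\sigma(\phi(qt),x)=\sigma(\phi,qx),\label{sa}\\
\sigma(\phi\circ\psi,x)=\sigma(\phi,\psi(x))\,\sigma(\psi,x),\label{sb}\\
\sigma(\phi,x+y)=\sigma(\phi,x)\,\sigma(\phi^{[x]},y).\label{sc}
\end{gather}
By~\eqref{ser}, $\sigma(\phi_n,x)=\sum_d\sigma_d(n)x^d$, where $\sigma_d$ is a polynomial of weight $d$. For each $n\in\hN(A)$ this sum is finite. So $\sigma(\phi,x)$ makes sense for all $x\in A$, nilpotent or not. The identities \eqref{sa}--\eqref{sc} remain true, because they are identities in $A[x,y]$ that hold modulo every power of $(x,y)$.

By~\eqref{sb}, the map $\phi\mapsto\sigma(\phi,1)$ is a character of $M$. By Proposition~\ref{charM},
\[
\sigma(\phi,1)=\phi'(0)^\alpha\phi'(1)^\mu\qquad\text{for}\quad\phi\in M .
\]
For $\phi\in M$ put $\phi^*(t)=1-\phi(1-t)=-\phi^{[1]}(-t)$. This element of $M$ has the derivatives at $0$ and $1$ exchanged. Using \eqref{sc} with $x=1$, $y=-1$, and then~\eqref{sa}, we get
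\[
1=\sigma(\phi,1)\,\sigma(\phi^*,1)=\bigl(\phi'(0)\phi'(1)\bigr)^{\alpha+\mu}.
\]
The element $\phi=t+zt^2(t-1)$ has $\phi'(0)=1$ and $\phi'(1)=1+z$. It shows that $\alpha=-\mu$, and also that $\mu$ is determined by $\sigma$.

For any $n\in\hN$ we have $\phi_n/\phi_n(1)\in M$. So $\sigma(\phi_n,1)=\phi_n'(1)^\mu$ by~\eqref{sa}. Separating the terms of each weight gives $\sigma(\phi_n,x)=\phi_n'(x)^\mu$. By~\eqref{Eform} this is the first assertion.

For $\phi_n=t/(1-yt)$ we get $\sigma(\phi_n,x)=(1-xy)^{-2\mu}$. If this equals $1$, then $2\mu=0$, and $\mu=0$ by Lemma~\ref{tors}.
\end{proof}

\subsection{All pairings}

\begin{Th}\label{pair}
Every pairing over $R$ with values in $F$ equals $D^\lambda E^\mu$ for unique $\lambda,\mu\in\Hom(\hGm,F)$. Its restriction to $\hN\times U_-$ determines $\mu$. The same holds for normalized cocycles on $G_R$.
\end{Th}
\begin{proof}
The last assertion follows from the others, since a normalized cocycle is determined by its pairing. In Steps 1--3 we take $F=\Gm$.

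{\em Step 1.} By~\eqref{D1} and Proposition~\ref{transl}, the restriction of $D^\lambda E^\mu$ to $\hN\times U_-$ determines $\mu$. By \eqref{D2} and~\eqref{ser}, $D(n_y,m_{y'})$ is a series in $yy'$ of the form $1+yy'+\ldots$. So $D^\lambda$ determines $\lambda$. This proves uniqueness.

Let $c$ be a pairing. After division by some $E^\mu$ we may assume that $c=1$ on $\hN\times U_-$. Then $c^\dagger=1$ on $U_+\times U_-$. By Proposition~\ref{transl}, $c^\dagger=1$ on $\hN\times U_-$. Thus
\begin{equation}\label{triv}
c=1\quad\text{on}\quad\hN\times U_-\quad\text{and on}\quad U_+\times N_- .
\end{equation}
The same argument shows that $D$ satisfies~\eqref{triv}.

{\em Step 2.} We compute the symbol $\bar c$ of a pairing that satisfies~\eqref{triv}. The coordinate $b_j((n'm)_-)$ is a series with integer coefficients in the coordinates of $n'$ and $m$. By $T$-equivariance, each of its monomials $a^Ib^J$ has $|J|-|I|=j$. For $n'=1$ it equals $b_j$. Hence
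\[
b_j((n'm)_-)=b_j(m)+(\text{terms of weight $>j$ in the coordinates of $m$}).
\]
Compare the terms of~\eqref{P1} that have weight $d$ in the coordinates of $m$. The correction terms contribute coefficients from $S_{d-1}$ only. So $\bar c(nn',m)=\bar c(n,m)\,\bar c(n',m)$. In the same way, \eqref{P2} shows that $\bar c$ is multiplicative in the second argument.

Apply Proposition~\ref{charN} to each argument, using $\iota$ for the second one. In view of~\eqref{triv}, $\bar c(n,m)$ depends only on $v(n)$ and $b_2(m)$. By~\eqref{ser}, $\bar c(n_y,m_{y'})=f(yy')$ for a series $f=\sum\alpha_iz^i$ with $\alpha_i\in\gr_{2i}S$. Therefore
\[
\bar c(n,m)=f\bigl(v(n)\,b_2(m)\bigr),\qquad f(z+z')=f(z)f(z').
\]
In particular, the $\alpha_i$ generate $\gr S$.

{\em Step 3.} Apply Step~2 to the pairing $(c,D^X)$ over $R\times\II$, and filter $\II$ with $w_1=2$. The term of weight $1$ in $D$ is a multiple of $a_1b_1$, and it vanishes by~\eqref{D1}. So the coefficients of $D^X=\sum_i\binom Xi(D-1)^i$ in weight $d$ have degree $\le d$. Hence the projection $\pi\colon S\to\II$ is filtered. By~\eqref{D2}, $\gr\pi$ sends $\alpha_i$ to the class of $\binom Xi$. By Lemma~\ref{count}, $\pi$ is an isomorphism. The composition $\lambda\colon\II\simeq S\to R$ carries $D^X$ to $c$. Thus $c=D^\lambda$.

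{\em Step 4.} Let $F$ be arbitrary and $C=\oo(F)$. A pairing $c$ with values in $F$ is an element of
\[
F(R[[a,b]])\subset\Hom_R(C,R[[a,b]])=C^\vee[[a,b]].
\]
As such it is a $\Gm$-valued pairing over $C^\vee$. So $c=D^\lambda E^\mu$ for unique
\[
\lambda,\mu\in\BB(C^\vee)\subset C^\vee[[z]]=\Hom_R(C,R[[z]]),
\]
and $\mu$ is determined by the restriction to $\hN\times U_-$. The map $c\mapsto(\lambda,\mu)$ is a group homomorphism that commutes with change of rings. Hence the equations~\eqref{gl} pass from $c$ to $\lambda$ and $\mu$. So $\lambda$ and $\mu$ are morphisms $\hGm\to F$. They are homomorphisms because they lie in $\BB(C^\vee)$.
\end{proof}

\subsection{The second cohomology group}

\begin{Th}\label{main}
Let $R$ be a commutative ring and $F$ a commutative affine group scheme over $R$. The map $(\lambda,\mu)\mapsto D^\lambda E^\mu$ induces an isomorphism
\[
\Hom(\hGm,F)\ \oplus\ \Hom(\hGm,F)/\Hom(\Gm,F)\ \xrightarrow{\ \sim\ }\ H^2(G_R,F).
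\]
The first summand is the kernel of the restriction to $H^2(G_{+,R},F)$.
\end{Th}
\begin{proof}
If $\mu$ extends to $\Gm$, then $E^\mu=\delta(\mu\circ\zeta)$. So the map is well defined. It is surjective by Proposition~\ref{norm} and Theorem~\ref{pair}.

Suppose that $D^\lambda E^\mu=\delta\ell$. Since this cocycle is normalized, $\ell$ is a homomorphism on $B_+$ and on $B_-$, and $\ell(g)=\ell(g_-)\ell(g_0)\ell(g_+)$. The restrictions of $\ell$ to $N_\pm$ are $T$-invariant, so they are trivial by Lemma~\ref{contr}. Hence $\ell=\eta\circ\zeta$ with $\eta\in\Hom(\Gm,F)$, and $D^\lambda E^\mu=E^\eta$. By Theorem~\ref{pair}, $\lambda=0$ and $\mu=\eta$.

The cocycle $D^\lambda$ is trivial on $G_+$ by~\eqref{D1}. If $E^\mu$ is a coboundary on $G_+=U_-TN_+$, then the same argument gives $E^\mu=E^\eta$ on $\hN\times U_-$ with $\eta\in\Hom(\Gm,F)$. So $\mu=\eta$.
\end{proof}

\begin{cons}\label{Gm}
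We have $H^2(G_R,\Gm)\simeq\BB(R)\oplus\BB(R)/\uZ(R)$. In particular, $H^2(G,\Gm)$ is the infinite cyclic group generated by $D$. Moreover, $H^2(G_R,\Ga)=0$ if $R=\Z$ or $R$ is an $\mathbb F_p$-algebra.
\end{cons}
\begin{proof}
Only the last assertion needs an argument. Let $f(z)$ be the series of a homomorphism $\hGm\to\Ga$. Over $\Z$ it is a multiple of $\log(1+z)$ with integer coefficients, hence zero. In characteristic $p$ we have $f(z^p)=pf(z)=0$.
\end{proof}

\begin{nt}\label{charp}
Over a field of characteristic $p$, the class $D^p$ is trivial on $G_+$ and on the Lie algebra of $G$. It is nontrivial by Theorem~\ref{main}. So the criterion \cite[Theorem~5.1]{O1} does not extend to positive characteristic.
\end{nt}

\begin{nt}\label{sections}
If $R$ is a field or $\Z$, then every $\Gm$-torsor on $G_R$ is trivial. So Corollary~\ref{Gm} describes all central extensions by $\Gm$ over these rings, with no assumption on sections. Indeed, $G_R$ is the union of a sequence of affine nilpotent thickenings of $B_+=\Spec R[q^{\pm1},a_1,a_2,\ldots]$. The ring of $B_+$ is factorial, and a trivialization extends from each thickening to the next.
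\end{nt}

\section{The formal Bott-Thurston cocycle over $\Z$}\label{s6}

We recall the facts about the Contou-Carr\`ere symbol that we use, see \cite[\S~2.2]{O1} and~\cite{GO}. We have $L\Gm=\uZ\times\Gm\times\VV_+\times\VV_-$, where $\uZ$ is generated by $t$. Let $\nu\colon L\Gm\to\uZ$ be the projection. The symbol $\CC\colon L\Gm\times L\Gm\to\Gm$ is bimultiplicative, antisymmetric and $G$-invariant. It is trivial on $\VV_+\times\VV_+$ and on $\VV_-\times\VV_-$, and
\[
\CC(q,f)=q^{\nu(f)}\quad(q\in A^*),\qquad \CC(1-yt^2,\,1-y't^{-2})=(1-yy')^2 .
\]
Hence the cocycle $\hat B$ is trivial on $G_+\times G_+$ and on $B_-\times B_-$. Put
\[
W(g)=\hat B(g_-,\,g_0g_+).
\]

\begin{Th}\label{BT}
For every commutative ring $A$ and all $g,h\in G(A)$,
\begin{equation}\label{exact}
D(g,h)^{12}=\hat B(g,h)\,\frac{W(g)W(h)}{W(gh)} .
\end{equation}
The class of $\hat B$ is a $k$th power in $H^2(G,\Gm)$ if and only if $k$ divides $12$. For any nonzero ring $R$ and integers $i,j$, we have $D^i=\hat B^j$ in $H^2(G_R,\Gm)$ if and only if $i=12j$.
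\end{Th}
\begin{proof}
Let $s$ be the section with cocycle $\hat B$. It is a homomorphism on $B_+$ and on $B_-$. So the section $s(g_-)s(g_0g_+)=W(g)s(g)$ has a normalized cocycle, namely $c=\hat B\cdot\delta W$. This cocycle is trivial on $G_+\times G_+$, since $\hat B$ and $W$ are trivial on $G_+$. By Theorem~\ref{pair}, $c=D^\lambda$ with $\lambda\in\BB(\Z)=\Z$.

To find $\lambda$, we work over $\Z[y,y']/(y^2,y'^2)$ with $n=n_y$ and $m=m_{y'}$. Substitution gives $nm=m\,r_q\,n$ with $q=1-4yy'$. Up to constant factors, which do not affect the symbols below, $n$ fixes $\tilde m'=1-y't^{-2}$ and $m$ fixes $\tilde n'=1+3yt^2$. Also the derivative of $r_qn(t)$ is $q\tilde n'$. Hence
\[
\hat B(n,m)=\CC(1+3yt^2,\,1-y't^{-2})=1+6yy',\qquad W(nm)=\hat B(m,n)=1-6yy'.
\]
Since $W(n)=W(m)=1$, we get $c(n,m)=1+12yy'$. So $\lambda=12$ by~\eqref{D2}.

The other assertions follow from Corollary~\ref{Gm}, because $\Z\to\BB(R)$ is injective for $R\ne0$.
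\end{proof}

\begin{nt}
The cocycles $D^{12}$ and $\hat B$ are different, even over $\Q$: in the notation of the proof, $D(m,n)=1$ and $\hat B(m,n)=1-6yy'$. Formula~\eqref{exact} is a formal relative of the identity of Takhtajan and Teo~\cite{TT} between the Fredholm determinant of a curve and the universal Liouville action.
\end{nt}

In the next statement we use the notation of \cite[\S~6]{O1}.

\begin{cons}
For an $\oo((t))$-space $\Theta$ over any separated scheme $Y$,
\[
[{\mathcal Det}(\Theta)]^{12}=\partial\bigl(c_1(\widetilde\Omega^1_\Theta)\cup c_1(\widetilde\Omega^1_\Theta)\bigr)\qquad\text{in}\quad\check H^2(Y,\oo_Y^*).
\]
\end{cons}
\begin{proof}
In the proof of \cite[Theorem~6.1]{O1}, evaluation on the transition automorphisms $\phi_{ij}$ gives a cochain map to the \v Cech complex. It sends $D$ and $\hat B$ to cocycles for $[{\mathcal Det}(\Theta)]$ and for the right hand side. This construction does not use that $Y$ is a $\Q$-scheme. By~\eqref{exact}, the two sides differ by the coboundary of the cochain $W(\phi_{ij})$.
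\end{proof}

\section{The case of line bundles}\label{s7}

Let $\G=L\Gm\rtimes G$. It acts on $L\Gm$ through $G$. For $1$-cocycles $\sigma,\sigma'\colon\G\to L\Gm$ there is the $2$-cocycle
\[
\langle\sigma,\sigma'\rangle(x,y)=\CC\bigl(\sigma(x),\,x(\sigma'(y))\bigr).
\]
Its class depends only on the classes of $\sigma$ and $\sigma'$. It is symmetric, because $\langle\sigma,\sigma'\rangle/\langle\sigma',\sigma\rangle$ is the coboundary of $x\mapsto\CC(\sigma(x),\sigma'(x))^{-1}$. Following~\cite{O2}, put $\Lambda(h,g)=h$ and $\Omega(h,g)=\tilde g'$, so that $\hat B=\langle\Omega,\Omega\rangle$.

Let $\DD\in H^2(\G,\Gm)$ be the class of the determinant central extension of $\G$ from~\cite{O2}. Its fibre over $x$ consists of the generators of the relative determinant $\det(x(A[[t]])\mid A[[t]])$. We keep the letter $D$ for the pull-back of $D$ from $G$.

We use the self-duality of $L\Gm$ \cite{CC1,CC2}: for any ring $A$, every character of $(L\Gm)_A$ equals $\CC(f,\cdot)$ for a unique $f\in A((t))^*$. This is the Cartier duality between $\VV_+$ and $\VV_-$, and between $\Gm$ and $\uZ$.

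\subsection{One-cocycles}

Put $\omega(g)=t\tilde g'/\tilde g$. This $1$-cocycle is cohomologous to $\Omega$ and trivial on $T$. The series $\omega(g)-1$ is the sum of a nilpotent element and an element of $tA[[t]]$. So for $\lambda\in\BB(R)$ the binomial series for $\omega(g)^\lambda$ converges, and $\omega^\lambda$ is a $1$-cocycle.

\begin{prop}\label{H1}
Every $1$-cocycle $\sigma\colon G_R\to L\Gm$ that is trivial on $T$ equals $\omega^\lambda$ for a unique $\lambda\in\BB(R)$.
\end{prop}
\begin{proof}
We have $\sigma(rgr^{-1})=r(\sigma(g))$ for $r\in T$. So on $N_\pm$ we have $\sigma=1+\sum_{d>0}\sigma_d^\pm\,t^{\pm d}$, where $\sigma_d^\pm$ is a polynomial of weight $d$ in the coordinates. In particular, $\sigma$ maps $P(A)$ to $A[t,t^{-1}]^*$.

On $U_-$ we have $\sigma(t+x)=\chi(1+x/t)$ for a power series $\chi$. The cocycle identity and the equality
\[
1+\frac{x+y}{t}=\Bigl(1+\frac xt\Bigr)\Bigl(1+\frac{y}{t+x}\Bigr)
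\]
show that $\chi\in\BB(R)$. Since $\omega(t+x)=(1+x/t)^{-1}$, there is a unique $\lambda$ with $\sigma=\omega^\lambda$ on $U_-$. So it remains to show that $\sigma=1$ if $\sigma$ is trivial on $U_-$.

Let $b\in T\hN$, and let $\theta\in U_-$ have the series $t+x$. Then $\theta b=b'\theta'$ with $b'\in T\hN$ and $\theta'\in U_-$. Hence $\theta(\sigma(b))=\sigma(b')\in1+tA[t]$. Putting $t=0$, we see that the polynomial $\sigma(b)$ takes the value $1$ at every nilpotent $x$ of every $A$-algebra. So $\sigma$ is trivial on $\hN$, and therefore on $N_+$.

Now the cocycle $g\mapsto\iota(\sigma(\iota g\iota))$ on $P$ is trivial on $T$ and on $U_-$. By the same argument it is trivial on $\hN$. So $\sigma$ is trivial on $N_-$, and hence on $G$.
\end{proof}

\subsection{Central extensions of $\G$}

\begin{Th}\label{line}
For every commutative ring $R$ the map
\[
H^2(G_R,\Gm)\oplus\uZ(R)\oplus\BB(R)\lrto H^2(\G_R,\Gm),\qquad(\xi,k,\lambda)\longmapsto\xi\cdot\DD^k\cdot\langle\omega^\lambda,\Lambda\rangle,
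\]
is an isomorphism.
\end{Th}
\begin{proof}
A central extension of $\G$ gives a commutator pairing $e\colon L\Gm\times L\Gm\to\Gm$. It is bimultiplicative, alternating and $G$-invariant. We call the character $q\mapsto e(q,t)$ of $\Gm$ the \emph{level}. It is an element of $\uZ(R)$. The classes $\xi$ and $\langle\omega^\lambda,\Lambda\rangle$ have level $0$. The class $\DD$ has level $\pm1$, since $q$ acts on $A[[t]]/tA[[t]]$ by multiplication by $q$. So, to prove surjectivity, it is enough to consider an extension of level $0$ with a splitting $s_G$ over $G$.

{\em Step 1.} We show that $e=1$. (Over torsion-free rings, invariant pairings were classified by Levashev~\cite{Lev}.) The series $g(t)$, $g\in G(A)$, are all the elements with $\nu=1$. Hence a character of $L\Gm$ that is trivial on all $g(t)$ is trivial. We have $e(q,g(t))=e(q,t)=1$, so $e(q,\cdot)=1$. It follows that $e(t,\cdot)$ is $T$-invariant, so it is trivial on $\VV_\pm$ by Lemma~\ref{contr}. It is also trivial on $\Gm$ and on $t$, so $e(t,\cdot)=1$. Finally, $e(g(t),f)=e(t,g^{-1}(f))=1$.

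{\em Step 2.} The extension is now commutative over $L\Gm$. We construct a $T$-equivariant splitting $s$ over $L\Gm$ factor by factor. On $\VV_\pm$ it is given by Lemma~\ref{contr}. On $\Gm$ choose a splitting by Proposition~\ref{torus}. It is fixed by $T$, since every bimultiplicative morphism $T\times\Gm\to\Gm$ is trivial. On $\uZ$ choose any lift $s(t)$ of $t$. Conjugation by $r_q$ takes $s(t)$ to $\eta(q)s(q)s(t)$, where $\eta$ is a character. Multiplying $s|_{\Gm}$ by $\eta$ makes $s$ equivariant.

{\em Step 3.} By self-duality there is a unique morphism $\sigma\colon G\to L\Gm$ with
\[
s_G(g)\,s(f)\,s_G(g)^{-1}=\CC\bigl(\sigma(g),g(f)\bigr)\,s(g(f)).
\]
It is a $1$-cocycle because $\CC$ is $G$-invariant, and it is trivial on $T$ by Step~2. So $\sigma=\omega^\lambda$ by Proposition~\ref{H1}. The section $(h,g)\mapsto s(h)s_G(g)$ has the cocycle $\langle\omega^\lambda,\Lambda\rangle$. This proves surjectivity.

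{\em Step 4.} Suppose that $(\xi,k,\lambda)$ is in the kernel. The level gives $k=0$, and restriction to $G$ gives $\xi=1$. So $\langle\omega^\lambda,\Lambda\rangle=\delta\ell$. Then $\ell$ is a character on $L\Gm$, say $\CC(f_0,\cdot)$ with $f_0\in R((t))^*$, and $\ell(hg)=\ell(h)\ell(g)$ for $h\in L\Gm$, $g\in G$. Evaluation on the pair $(g,h)$ gives
\[
\CC\bigl(\omega(g)^\lambda,g(h)\bigr)=\ell(h)/\ell(g(h))=\CC\bigl(g(f_0)/f_0,\,g(h)\bigr).
\]
Hence $\omega(g)^\lambda=g(f_0)/f_0$. Taking $g\in T$, we see that $f_0$ is constant. So $\omega^\lambda=1$ and $\lambda=0$.
\end{proof}

\begin{cons}\label{pres}
The group $H^2(\G,\Gm)$ is free Abelian with the basis $D$, $\DD$, $\langle\Lambda,\Omega\rangle$. In this group
\begin{equation}\label{rel}
D^{12}=\langle\Omega,\Omega\rangle,\qquad(\DD/D)^2=\langle\Lambda,\Lambda\rangle\,\langle\Lambda,\Omega\rangle^{-1}.
\end{equation}
Over any nonzero ring, the relations~\eqref{rel} generate all multiplicative relations between the classes $D$, $\DD$, $\langle\Lambda,\Lambda\rangle$, $\langle\Lambda,\Omega\rangle$, $\langle\Omega,\Omega\rangle$.
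\end{cons}
\begin{proof}
The classes $\langle\omega,\Lambda\rangle$ and $\langle\Lambda,\Omega\rangle$ coincide. So the first assertion follows from Theorem~\ref{line} and Corollary~\ref{Gm}. These results also show that $H^2(\G,\Gm)\to H^2(\G_R,\Gm)$ is injective for $R\ne0$.

The first relation is Theorem~\ref{BT}. By \cite[Theorem~7]{O2},
\[
\DD^{12}=\langle\Lambda,\Lambda\rangle^6\,\langle\Lambda,\Omega\rangle^{-6}\,\langle\Omega,\Omega\rangle\qquad\text{in}\quad H^2(\G_\Q,\Gm).
\]
By injectivity this holds over $\Z$. Together with the first relation it gives the sixth power of the second one, and $H^2(\G,\Gm)$ has no torsion. Finally, \eqref{rel} expresses $\langle\Omega,\Omega\rangle$ and $\langle\Lambda,\Lambda\rangle$ through the basis, which remains independent over any nonzero ring.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello, M.~Cornalba, {\em The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

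\bibitem{ADKP} E.~Arbarello, C.~De Concini, V.~G.~Kac, C.~Procesi, {\em Moduli spaces of curves and representation theory}, Comm. Math. Phys. 117 (1988), 1--36.

\bibitem{Bor} R.~E.~Borcherds, {\em The fake monster formal group}, Duke Math. J. 100 (1999), 139--165.

\bibitem{BS} V.~M.~Buchstaber, A.~V.~Shokurov, {\em The Landweber-Novikov algebra and formal vector fields on the line}, Funct. Anal. Appl. 12 (1978), 159--168.

\bibitem{CC1} C.~Contou-Carr\`ere, {\em Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. 318 (1994), 743--746.

\bibitem{CC2} C.~Contou-Carr\`ere, {\em Jacobienne locale d'une courbe formelle relative}, Rend. Semin. Mat. Univ. Padova 130 (2013), 1--106.

\bibitem{GF} I.~M.~Gelfand, D.~B.~Fuks, {\em Cohomologies of the Lie algebra of vector fields on the circle}, Funct. Anal. Appl. 2 (1968), 342--343.

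\bibitem{GO} S.~O.~Gorchinskiy, D.~V.~Osipov, {\em Higher-dimensional Contou-Carr\`ere symbol and continuous automorphisms}, Funct. Anal. Appl. 50 (2016), 268--280.

\bibitem{Koz} I.~Kozma, {\em Irreducibles in the Landweber Novikov algebra}, Proc. Amer. Math. Soc. 55 (1976), 453--456.

\bibitem{Lan} P.~S.~Landweber, {\em Cobordism operations and Hopf algebras}, Trans. Amer. Math. Soc. 129 (1967), 94--110.

\bibitem{Laz} M.~Lazard, {\em Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem{Lev} V.~Levashev, {\em Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carr\`ere symbol}, arXiv:2601.10335.

\bibitem{MV} M.~Melo, F.~Viviani, {\em The Picard group of the compactified universal Jacobian}, arXiv:1007.4519.

\bibitem{O1} D.~V.~Osipov, {\em Formal Bott-Thurston cocycle and part of a formal Riemann-Roch theorem}, Trudy Mat. Inst. Steklova 320 (2023), 243--277; arXiv:2211.15932.

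\bibitem{O2} D.~V.~Osipov, {\em Local analog of the Deligne-Riemann-Roch isomorphism for line bundles in relative dimension $1$}, Izv. Math. 88 (2024), no.~5, 930--976; arXiv:2308.06049.

\bibitem{O3} D.~V.~Osipov, {\em Analytic diffeomorphisms of the circle and topological Riemann-Roch theorem for circle fibrations}, arXiv:2503.10517.

\bibitem{O4} D.~V.~Osipov, {\em Contou-Carr\`ere symbol, Deligne pairing and quintets}, arXiv:2607.14405.

\bibitem{Se} G.~Segal, {\em Unitary representations of some infinite-dimensional groups}, Comm. Math. Phys. 80 (1981), 301--342.

\bibitem{TT} L.~A.~Takhtajan, L.-P.~Teo, {\em Weil-Petersson metric on the universal Teichm\"uller space II. K\"ahler potential and period mapping}, arXiv:math/0406408.

\end{thebibliography}

\end{document}
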